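\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\E{\mathcal{E}}
\def\RR{\mathcal{R}}
\def\Pol{\mathcal{P}}
\def\vv{\mathfrak{v}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Weighted flags and toric vector bundles]{Weighted flags, Nagata inequalities, and the scarcity of Mori dream toric vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

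\begin{abstract}
Using degenerations of valuations and cycles of plane curves, we show that a projectivized toric vector bundle of rank three with nine very general non-sparse Klyachko filtrations is never a Mori dream space, whatever the weights of the filtrations. The number nine is sharp. In every rank at least three we prove a sharp Nagata inequality for weighted flags, and we show that almost all toric vector bundles on surfaces with many rays fail to have the Mori dream space property. For rank three bundles with steep weights and transverse flags, we show that this property holds exactly when all triple ratios are roots of unity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the question of Hering, Musta\c{t}\u{a} and Payne \cite{HMP} on finite generation of the Cox ring of a projectivized toric vector bundle $\PP\E$. Our concern is the typical bundle, whose Klyachko filtrations have many steps and jump at arbitrary integers. We first summarize what is known and what we prove, and then state the results precisely.

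Finite generation holds in rank two and for tangent bundles (\cite{Gonzalez}, \cite{HS}), and more generally for sparse bundles (\cite{GHPS}, \cite{Nodland}, \cite{KM}). When each filtration contains at most one proper nonzero subspace, Gonz\'alez, Hering, Payne and S\"u\ss\ \cite{GHPS} relate the Cox ring to an ordinary blow-up of projective space. Counterexamples then come from the theorems of Nagata and Mukai (\cite{Nagata}, \cite{Mukai}). Longer filtrations lead to weighted blow-ups, and were set aside in \cite{GHPS} for this reason. Kaveh and Manon \cite{KM} treat arbitrary filtrations. They write the Cox ring as the multi-Rees algebra of a collection of valuations, and give an algorithm which stops exactly when this algebra is finitely generated; see also \cite{GM}. This leaves open how often the algorithm stops. We prove the following.

\begin{enumerate}
\item[$\bullet$] In rank three, nine very general non-sparse filtrations destroy finite generation, for every choice of weights (Theorem \ref{thm-nine}).
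\item[$\bullet$] In every rank at least three, the proportion of weights for which the very general bundle is a Mori dream bundle decays exponentially with the number of rays (Theorems \ref{thm-Nagata} and \ref{thm-three}, Corollary \ref{cor-rare}).
\item[$\bullet$] In rank three, for steep weights and transverse flags, we determine all of the Mori dream bundles (Theorem \ref{thm-torsion}).
\end{enumerate}

\subsection{Bundles of rank three}
We work over $\C$. Let $\E$ be a toric vector bundle of rank $r$ on a smooth projective toric variety $Y(\Sigma)$, and let $E$ be its fiber over the identity of the torus. By \cite{Klyachko}, $\E$ is determined by one decreasing $\Z$-filtration of $E$ for each ray of $\Sigma$. On a surface these filtrations can be chosen freely. After twisting by a line bundle, the jumps of each filtration, listed with multiplicity, are
\[\lambda=(\lambda_1\geq\cdots\geq\lambda_{r-1}\geq\lambda_r=0).\]

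\begin{definition}
We call such a filtration a \emph{weighted flag} of weight $\lambda$. It is \emph{sparse} if $\lambda_2=0$, and \emph{punctual} if $\lambda_{r-1}>0$. A tuple of weighted flags is \emph{very general} if it avoids a suitable countable union of proper closed subsets of the corresponding product of flag varieties. We say that $\E$ is a \emph{Mori dream bundle} if $\PP\E$ is a Mori dream space.
\end{definition}

Every complete flag is punctual, and in rank three punctual means the same as non-sparse.

\begin{theorem}[Nine filtrations]\label{thm-nine}
Let $\E$ be a toric vector bundle of rank three. Suppose that nine of its Klyachko filtrations are non-sparse and very general, with arbitrary weights. Then $\PP\E$ is not a Mori dream space.
\end{theorem}

The number nine cannot be lowered: eight general filtrations of weight $(1,1,0)$ give a Mori dream bundle by \cite{GHPS}. If all nine weights are $(1,1,0)$, the theorem is Nagata's result on nine points in the plane. The general case does not reduce to that one, since a weighted blow-up does not dominate the ordinary blow-up of its center.

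\subsection{Bundles of arbitrary rank}
A weighted flag defines a valuation $\vv$ on $\Sym(E)$; see Section \ref{background}. Our second theorem is the analogue of Nagata's conjecture for these valuations.

\begin{theorem}[Nagata inequality for weighted flags]\label{thm-Nagata}
Let $m=r-1\geq2$, let $\lambda$ be a punctual weight, and let $n>3^m\lambda_1\cdots\lambda_m/\lambda_m^m$. If $\vv_1,\ldots,\vv_n$ are very general weighted flags of weight $\lambda$, then every nonzero form $f$ of degree $d>0$ satisfies
\[\min_i\vv_i(f)<d\left(\frac{\lambda_1\cdots\lambda_m}{n}\right)^{1/m},\]
and the constant is optimal. A toric vector bundle having these among its filtrations is not a Mori dream bundle.
\end{theorem}

On an open cone of weights, three filtrations are already enough, and the genericity condition is explicit. A punctual flag has a \emph{center} $p\in\PP(E)=\Proj\Sym(E)$, the common zero of the linear forms of positive weight. If $\lambda_1>\lambda_2$, there is also a linear form $y$ of weight $\lambda_1$, unique up to a scalar. Three such flags with $y_i(p_j)\neq0$ for $i\neq j$ have a \emph{triple ratio}
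\[\tau=\frac{y_1(p_2)\,y_2(p_3)\,y_3(p_1)}{y_1(p_3)\,y_2(p_1)\,y_3(p_2)}\in\C^*.\]

\begin{theorem}[Three filtrations]\label{thm-three}
Let $\E$ have rank $r\geq3$. Suppose that three of its filtrations are punctual, with weights satisfying
\[\lambda^{(i)}_1>\lambda^{(i)}_2\quad(i=1,2,3),\qquad\sum_{i=1}^3\lambda^{(i)}_1/\lambda^{(i)}_{r-1}\leq4.\]
If their triple ratio is defined and is not a root of unity, then $\PP\E$ is not a Mori dream space.
\end{theorem}

\begin{corollary}[Mori dream bundles are scarce]\label{cor-rare}
Fix $r\geq3$, and consider bundles of rank $r$ on a smooth projective toric surface with $n$ rays.
\begin{enumerate}
\item For each $w$ there is an $N(r,w)$ such that a very general bundle with more than $N(r,w)$ punctual filtrations satisfying $\lambda_1\leq w$ is not a Mori dream bundle.
\item There are $C>0$ and $\theta<1$, depending only on $r$, with the following property. For all $n$ and all $w\geq1$, among the assignments of a weight with $\lambda_1\leq w$ to each ray, the proportion for which the very general bundle is a Mori dream bundle is at most $C\theta^n$.
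\end{enumerate}
\end{corollary}

In the language of \cite{KM}, the bundles excluded by these results have no finite strong Khovanskii basis. For $r\geq4$ we have not removed the dependence on $w$ in part (1), and we do not treat flags which are neither sparse nor punctual. We expect Theorem \ref{thm-nine} to extend as follows.

\begin{conjecture}
For each $r$ there is an $N(r)$ such that no toric vector bundle of rank $r$ with $N(r)$ very general non-sparse filtrations is a Mori dream bundle.
\end{conjecture}

\subsection{Mori dream bundles from roots of unity}
In rank three we call $t=\lambda_1/\lambda_2\geq1$ the \emph{ratio} of a non-sparse flag. If $t>1$, the flag consists of a point $p$ on a line $\ell=\{y=0\}$ in $\PP(E)$. We say that flags $(p_i,\ell_i)$ are \emph{transverse} if no three of the lines have a common point and $p_i\notin\ell_j$ for $i\neq j$. For large ratios the triple ratios are the only obstruction.

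\begin{theorem}[Steep weights]\label{thm-torsion}
Let $\E$ be a toric vector bundle of rank three given by $n\geq3$ transverse flags with ratios $t_i\geq2n-2$. Then $\PP\E$ is a Mori dream space if and only if the triple ratio of any three of the flags is a root of unity.
\end{theorem}

This gives Mori dream bundles with any number of complete flags (Example \ref{ex-conic}). Earlier examples of infinite generation with weights include those of Roberts and Kuroda (\cite{Roberts}, \cite{Kuroda}) and the rank three bundle on $\PP^2$ in \cite[Section 6]{KM}. A family of anticanonical rational surfaces whose Mori dream members are indexed by roots of unity appears in \cite{LN}.

\subsection{Degenerations and cycles}
The proofs have two ingredients. The first is the sequence of degenerations introduced by OpenAI in the proof of Nagata's conjecture and its extensions (\cite{O1}, \cite{O2}, \cite{O3}). We use it in the form explained by Ito \cite{Ito}. The half-open triangles which give strict inequalities appear in Tevelev's account \cite{Tevelev}; see also \cite[Appendix B]{Ito}. We claim no originality for this construction (Proposition \ref{prop-charts}), but we need its explicit coordinate changes, so we prove it in Section \ref{proofs}. For $\lambda=(1,\ldots,1,0)$, the optimal constant in Theorem \ref{thm-Nagata} is due to these works.

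The papers \cite{Ito} and \cite{Tevelev} also treat one weighted blow-up taken in very general \emph{local coordinates}. The valuations of a toric vector bundle are tied to \emph{linear} coordinates, and the degenerations do not preserve linearity. We therefore have to determine what a linear flag becomes in the limit (Section \ref{degenerations}). In rank three, a flag of ratio $t\in(2,4]$ becomes a flag of ratio $4/t$.

The second ingredient handles the weights which the degenerations miss. It is the classical idea, going back to Zariski \cite{Zariski}, that a nef class is not semiample if it restricts to a non-torsion class of degree zero on a curve. We apply it to cycles of lines and conics. The proof of Theorem \ref{thm-nine} consists in showing that the two ingredients together cover all weights.

\medskip
\noindent{\bf Notation:}
\begin{itemize}
\item $E$, a vector space of dimension $r$, regarded as the linear forms on $\PP(E)$.
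\item $\vv_i$, a weighted flag or its valuation, with center $p_i$ when it is punctual.
\item $\RR=\RR(\vv_1,\ldots,\vv_n)$, the multi-Rees algebra (Section \ref{background}).
\item $X$, the weighted blow-up of $\PP(E)$, and $H$, the pullback of a hyperplane (Section \ref{background}).
\item $t_i$, the ratio of a flag in rank three, and $u_i=1/t_i$.
\item $c(t)=\min\{t,4/t\}=\min\{t,2\}^2/t$.
\item $\Pol(A,B)$, the span of the monomials $x^iy^j$ with $i/A+j/B\leq1$, and $\Pol^\circ(A,B)$, the span of those with $i/A+j/B<1$. We put $\Pol(0,0)=\C$.
\end{itemize}

\section{Background on weighted flags}\label{background}

In this section we collect the consequences of finite generation that we will contradict. Given a weighted flag of weight $\lambda$, choose an adapted basis $e_1,\ldots,e_r$ of $E$ with $e_j$ of weight $\lambda_j$. The associated valuation is
\[\vv\Big(\sum C_ae^a\Big)=\min\{\langle\lambda,a\rangle\mid C_a\neq0\}.\]
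It does not depend on the basis. The \emph{multi-Rees algebra} of $\vv_1,\ldots,\vv_n$ is
\[\RR=\bigoplus_{d\geq0,\ \mu\in\Z^n}\RR_{d,\mu},\qquad\RR_{d,\mu}=\{f\in\Sym^d(E)\mid\vv_i(f)\geq\mu_i\text{ for all }i\}.\]
If the $\vv_i$ are the Klyachko filtrations of $\E$, then $\RR$ is the Cox ring of $\PP\E$ \cite[Section 5]{KM}. Thus $\E$ is a Mori dream bundle if and only if $\RR$ is finitely generated.

\begin{lemma}\label{lem-fg}
Suppose that $\RR$ is finitely generated.
\begin{enumerate}
\item The multi-Rees algebra of any subset of the $\vv_i$ is finitely generated.
\item For a linear subspace $\Lambda\subset\PP(E)$, let $S_\Lambda$ be the set of $(d,\mu)$ such that some element of $\RR_{d,\mu}$ does not vanish identically on $\Lambda$. Then $S_\Lambda$ is a semigroup which spans a rational polyhedral cone, and every rational point of this cone has a positive multiple in $S_\Lambda$.
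\item Fix $\mu,w\in\Q^n$. Consider the set of $s\in\Q$ for which some nonzero form $f$ of degree $d>0$ satisfies $\vv_i(f)\geq d(\mu_i+sw_i)$ for all $i$. If this set has a finite supremum, then the supremum belongs to the set.
\end{enumerate}
\end{lemma}

\begin{proof}
Forgetting some of the $\mu_i$ is a surjection of algebras, which gives (1). The forms vanishing on $\Lambda$ span a homogeneous prime ideal of $\RR$, and $S_\Lambda$ is the set of degrees of the quotient domain. Hence $S_\Lambda$ is a finitely generated semigroup, which gives (2). For (3), take $\Lambda=\PP(E)$ and intersect the cone with the rational line $\{(1,\mu+sw)\}$.
\end{proof}

Now suppose that the $\vv_i$ are punctual with distinct centers. After dehomogenizing, $\vv_i$ is a monomial valuation at $p_i$ with positive weights. Let $X\to\PP(E)$ be the corresponding weighted blow-up at all of the $p_i$. It is a normal, projective, $\Q$-factorial variety. Let $F_i$ be the rational multiple of the $i$-th exceptional divisor such that the strict transform of $\{f=0\}$ has class $\deg(f)H-\sum\vv_i(f)F_i$. Whenever $dH-\sum\mu_iF_i$ is Cartier, its space of sections is $\RR_{d,\mu}$.

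A graded domain is finitely generated if and only if a Veronese subalgebra of finite index is. By \cite[Proposition 2.9]{HK}, it follows that $\RR$ is finitely generated if and only if $X$ is a Mori dream space. When $X$ is a surface, this means that its nef cone is generated by finitely many semiample classes.

In rank three we always divide a non-sparse valuation by $\lambda_2$, and rescale $F_i$ accordingly, so that the weights become $(t,1,0)$. The two coordinate lines through $p_i$ are separated by the blow-up, so $(H-t_iF_i)\cdot(H-F_i)=0$. Therefore
\begin{equation}\label{eq-intersection}
H^2=1,\qquad H\cdot F_i=0,\qquad F_i\cdot F_j=0\ \ (i\neq j),\qquad F_i^2=-u_i.
\end{equation}

\section{Degenerations of weighted flags}\label{degenerations}

In this section we recall a degeneration of spaces of polynomials, and follow weighted flags through it.

\subsection{Limits of linear series}
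Let $V$ and $V'$ be finite dimensional spaces of Laurent polynomials, and let $\phi_s$ be a family of local coordinate changes, defined near each point of the torus for small $s\neq0$. We say that $V'$ is the \emph{limit} of $V$ under $\phi_s$ if $\phi_s^*V$ has a basis which converges to a basis of $V'$ as $s\to0$, locally uniformly on the torus.

We use the analytic coordinates
\[\xi=y-x\sqrt{1+x},\qquad\eta=y+x\sqrt{1+x}\]
at the node of the cubic $\xi\eta=y^2-x^2-x^3=0$. For integers $\alpha,\beta,q$, let $\phi_{1,s}(x,y)$ be the point with $(\xi,\eta)=(s^\alpha x,s^\beta y)$, and let
\[\phi_{2,s}(x,y)=\big(x,x^{-1}(1+sy)\big),\quad\phi_{3,s}(x,y)=\big(x,x^q(1+sy)\big),\quad\phi_{4,s}(x,y)=(1+sx,y).\]

\begin{proposition}[cf. \cite{O2}, \cite{O3}, \cite{Ito}, \cite{Tevelev}]\label{prop-charts}
Let $A,B>0$ and $0<h<\min\{A/3,B/2\}$, and put $W=AB/h$. Fix finitely many real numbers $\sigma\geq0$. There are integers $q$ and $\beta>2\alpha>0$, and for each $\sigma$ there are spaces
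\[V^0_\sigma=\Pol(\sigma A,\sigma B),\quad V^1_\sigma,\quad V^2_\sigma,\quad V^3_\sigma,\quad V^4_\sigma,\]
such that $V^k_\sigma$ is the limit of $V^{k-1}_\sigma$ under $\phi_{k,s}$. Moreover $V^4_\sigma\subset\Pol^\circ(\sigma W,\sigma h)$ if $\sigma>0$, and $V^4_0=\C$.
\end{proposition}

The proof is postponed to Section \ref{proofs}. By a \emph{condition} we mean an ideal of finite colength in the local ring of a point. We say that $V$ \emph{excludes} a collection of conditions if no nonzero element of $V$ lies in all of them. Our conditions move in irreducible algebraic families of constant colength. Exclusion is then a maximal rank property of a matrix, so if it holds in one position, it holds in general position.

\begin{lemma}\label{lem-semicontinuity}
Let $V'$ be the limit of $V$ under $\phi_s$. Let $J_i$ be conditions at points $P_i$ of the torus, and let $I_{i,s}$ be conditions at $\phi_s(P_i)$. Suppose that every limit of elements of $\phi_s^*I_{i,s}$, along a sequence $s\to0$, lies in $J_i$. If $V'$ excludes the $J_i$, then $V$ excludes the $I_{i,s}$ for small $s\neq0$.
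\end{lemma}

\begin{proof}
Otherwise, along some sequence $s\to0$ there are nonzero $f_s\in\phi_s^*V$ lying in every $\phi_s^*I_{i,s}$. Scale them to have unit coefficient vectors in the convergent basis. A subsequence converges to a nonzero element of $V'$ which lies in every $J_i$.
\end{proof}

\subsection{Upright conditions}
Fix $\lambda_1\geq\cdots\geq\lambda_m>0$ and $\mu>0$. The \emph{upright condition} at $P\in\C^m$ is the ideal $\{\vv\geq\mu\}$, where $\vv$ is the monomial valuation giving weight $\lambda_j$ to $x_j-x_j(P)$. This is the valuation of a weighted flag of weight $(\lambda_1,\ldots,\lambda_m,0)$.

\begin{lemma}\label{lem-upright}
Let $\phi_s$ be one of the four families in Proposition \ref{prop-charts}, acting on $(x,y)=(x_1,x_k)$ and fixing the other coordinates. Let $V'$ be the limit of $V$ under $\phi_s$. If $V'$ excludes $n$ general upright conditions, then so does $V$.
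\end{lemma}

\begin{proof}
Consider local coordinates $(x,y)$ centered at a point. Since $\lambda_1\geq\lambda_k$, the monomial valuation is unchanged if we replace them by local coordinates $(x',y')$ of the same plane with $x'$ a unit multiple of $x$. So it depends on $(x,y)$ only through the curve $\{x=0\}$. The maps $\phi_{2,s},\phi_{3,s},\phi_{4,s}$ preserve the family of vertical lines. Hence they pull back upright conditions to upright conditions.

Now let $P=(x_0,y_0)$ and $P_s=\phi_{1,s}(P)$. The line $\{x=0\}$ is transverse to both branches of the node. So the vertical line through $P_s$ is a graph $\xi-\xi(P_s)=\psi_s(\eta-\eta(P_s))$, where $\psi_s(0)=0$ and $\psi_s$ is holomorphic in $s$ at $s=0$. Its pullback has the equation
\[x-x_0-s^{-\alpha}\psi_s\big(s^\beta(y-y_0)\big)=0.\]
The left side converges to $x-x_0$ because $\beta>\alpha$. In all four cases Lemma \ref{lem-semicontinuity} applies.
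\end{proof}

\subsection{Tangent conditions}
In the plane there is a more efficient way to place a flag. Let $1\leq c\leq2$ and $h>0$. Given a point and a tangent direction, choose local coordinates $(z,w)$ such that $\{w=0\}$ has this direction. The \emph{tangent condition of type $(c,h)$} is the ideal generated by the $z^iw^j$ with $i/c+j\geq h$. Since $c\leq2$, adding a multiple of $z^2$ to $w$ does not change this ideal. It therefore depends only on the point and the direction.

\begin{lemma}\label{lem-tangent}
Let $V^0,\ldots,V^4$ be the spaces in Proposition \ref{prop-charts} for $\sigma=1$, and let $t_1,\ldots,t_n\in[1,4]$. Suppose that $V^4$ excludes general tangent conditions of types $(c(t_i),h)$. Then $V^0$ excludes the conditions $\vv_i\geq\min\{t_i,2\}h$ for general flags $\vv_i$ of ratios $t_i$.
\end{lemma}

\begin{proof}
Local coordinate changes take tangent conditions to tangent conditions of the same type. So three applications of Lemma \ref{lem-semicontinuity} show that $V^1$ excludes general tangent conditions of the given types.

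Consider one of these, at a point $P=(x_0,y_0)$ of the torus with a direction of finite slope $\rho$, and let $t$ be the corresponding ratio. Let $\ell_s$ be the straight line through $P_s=\phi_{1,s}(P)$ in the image of this direction. Let $\vv_s$ be the flag $(P_s,\ell_s)$ with ratio $t$. If $t\leq2$, then $\{\vv_s\geq th\}$ pulls back to the given tangent condition.

Suppose that $2<t\leq4$. Put
\[\xi'=\xi-\xi(P_s),\qquad\eta'=\eta-\eta(P_s)-\rho s^{\beta-\alpha}\xi'.\]
The line $\ell_s$ is a graph $\eta'=\kappa(s,\xi')\xi'^2$ with $\kappa$ holomorphic near $(0,0)$. At $s=0$ it is the line $y=-x$, on which $\xi=-2x+\cdots$ and $\eta=x^2/2+\cdots$. Hence $\kappa(0,0)=1/8$, and $\zeta=\xi'\sqrt{\kappa}$ together with $\eta'$ forms a coordinate system at $P_s$. The valuation $\vv_s$ is monomial in $(\zeta,\eta'-\zeta^2)$ with weights $(1,t)$.

Give $\zeta$ degree $1$ and $\eta'$ degree $2$. A monomial $\zeta^a(\eta'-\zeta^2)^b$ of degree $e$ has value $e+(t-2)b$. So $\vv_s(f)\geq2h$ if and only if the part of $f$ of each degree $e$ is divisible by $(\eta'-\zeta^2)^{b(e)}$, where $b(e)$ is the least integer $b\geq0$ with $e+(t-2)b\geq2h$.

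After pulling back, the functions $z=s^{-\alpha}\zeta$ and $w=s^{-\beta}\eta'$ converge to the local coordinates $(x-x_0)/\sqrt8$ and $y-y_0-\rho(x-x_0)$ at $P$. The condition becomes divisibility of the part of degree $e$ by $(z^2-s^{\beta-2\alpha}w)^{b(e)}$. Since $\beta>2\alpha$, in any limit this part is divisible by $z^{2b(e)}$. Each monomial $z^iw^j$ of a limit therefore satisfies
\[\tfrac t2\,i+2j=e+\big(\tfrac t2-1\big)i\geq e+(t-2)b(e)\geq2h,\qquad e=i+2j.\]
This is the tangent condition of type $(4/t,h)$. We conclude by Lemma \ref{lem-semicontinuity}.
\end{proof}

\section{Nagata inequalities}\label{Nagata}

In this section we exhibit extremal degrees of $\RR$ which are not attained.

\subsection{Flags of a common weight: proof of Theorem \ref{thm-Nagata}}

\begin{proof}[Proof of Theorem \ref{thm-Nagata}]
Fix $d>0$, and put $\mu=d(\lambda_1\cdots\lambda_m/n)^{1/m}$. We show that the space $U_1$ of polynomials of degree at most $d$ in $x_1,\ldots,x_m$ excludes $n$ upright conditions in some position. The inequality in degree $d$ then holds for general flags, and it holds in all degrees for very general flags.

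For $2\leq k\leq m$ put $h_k=\mu/\lambda_k$. The hypothesis on $n$ gives $h_k<d/3$. Put $W_1=d$ and $W_k=W_{k-1}d/h_k$, so that $W_k\geq d$ and $W_m=n\mu/\lambda_1$. For $a\in\Z_{\geq0}^m$ define
\[|a|_k=\frac{a_1}{W_k}+\sum_{2\leq j\leq k}\frac{a_j}{h_j}+\sum_{j>k}\frac{a_j}{d}.\]
For $k\geq2$, let $U_k$ be spanned by the $x^a$ with $|a|_k<1$, together with those for which $|a|_k=1$ and $a_1=\cdots=a_k=0$.

The space $U_m$ excludes the upright conditions at $n$ distinct points of the $x_1$-axis. Indeed, suppose that $f\in U_m$ satisfies them. Let $g(x_1)$ be the coefficient of $x_2^{a_2}\cdots x_m^{a_m}$ in $f$, and put $\sigma=1-\sum_{j\geq2}a_j/h_j$. If $g\neq0$, then $\deg g<\sigma W_m$. But $g$ vanishes to order at least $\sigma\mu/\lambda_1=\sigma W_m/n$ at each of $n$ points. Hence $f=0$.

Now suppose that $k\geq2$ and that $U_k$ excludes $n$ general upright conditions. For a monomial $x^a$ with $a_1=a_k=0$, put $\sigma(a)=1-|a|_k=1-|a|_{k-1}$. Then $U_{k-1}$ is contained in
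\[V=\bigoplus_ax^a\,\Pol\big(\sigma(a)W_{k-1},\sigma(a)d\big).\]
Here $\Pol$ refers to the variables $(x_1,x_k)$. The sum runs over those $a$ with $\sigma(a)>0$, and those with $\sigma(a)=0$ and $a_1=\cdots=a_k=0$. Apply Proposition \ref{prop-charts} with $A=W_{k-1}$, $B=d$ and $h=h_k$. The four successive limits take $V$ to a subspace of $U_k$. By Lemma \ref{lem-upright}, $V$ excludes $n$ general upright conditions, and hence so does $U_{k-1}$. Descending induction proves the claim for $U_1$.

For $s>0$, the ideal $\{\vv_i\geq sd\}$ has colength $(sd)^m/(m!\,\lambda_1\cdots\lambda_m)+O(d^{m-1})$, while $\dim U_1=d^m/m!+O(d^{m-1})$. So if $s<(\lambda_1\cdots\lambda_m/n)^{1/m}$ and $d$ is large, some nonzero form of degree $d$ has $\vv_i(f)\geq sd$ for all $i$. The constant is therefore optimal and is not attained. The last assertion follows from parts (1) and (3) of Lemma \ref{lem-fg}.
\end{proof}

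\subsection{Flags of different weights in rank three}
In rank three the ratios can be chosen independently. One further flag of large ratio can be absorbed into the space of polynomials.

\begin{proposition}\label{prop-plane}
Let $r=3$, and let $\vv_1,\ldots,\vv_n$ be flags with ratios $t_i\in[1,4]$. Either put $u_0=0$, or add a flag $\vv_0$ of ratio $t_0\geq3$ and put $u_0=1/t_0$. If the flags are very general and
\[\sum_{i=1}^nc(t_i)>9(1-u_0),\]
then their multi-Rees algebra is not finitely generated.
\end{proposition}

\begin{proof}
If $\vv_0$ is present, choose coordinates $(x:y:z)$ on which it has weights $1,0,t_0$. The monomial $x^iy^jz^{d-i-j}$ has value at least $d$ if and only if $i+j/(1-u_0)\leq d$. Setting $z=1$, the forms of degree $d$ with $\vv_0\geq d$ become $V^0=\Pol(d,(1-u_0)d)$. If $\vv_0$ is absent, then $V^0$ consists of all forms of degree $d$.

Put $S=\sum_{i\geq1}c(t_i)$, $s_*=\sqrt{(1-u_0)/S}$ and $h=s_*d$. Since $u_0\leq1/3$, we have $h<d/3\leq(1-u_0)d/2$. So Proposition \ref{prop-charts} applies to $V^0$, with $W=Sh$.

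Place tangent conditions of types $(c(t_i),h)$ at distinct points of the $x$-axis, in the direction of this axis. Suppose that $\sum g_j(x)y^j\in\Pol^\circ(Sh,h)$ satisfies them. A nonzero $g_j$ would have degree less than $S(h-j)$, and at least $S(h-j)$ zeros counted with multiplicity. Thus $V^4$ excludes these conditions. By Lemma \ref{lem-tangent}, for very general flags and every $d>0$, no nonzero $f\in V^0$ satisfies
\[\vv_i(f)\geq\min\{t_i,2\}\,sd\qquad(1\leq i\leq n)\]
with $s=s_*$.

For any $s>0$ these inequalities impose at most $Ss^2d^2/2+O(d)$ linear conditions, while $\dim V^0=(1-u_0)d^2/2+O(d)$. So they have a nonzero solution when $s<s_*$ and $d$ is large. The supremum $s_*$ is not attained, and we conclude by Lemma \ref{lem-fg}(3).
\end{proof}

\section{Cycles of rational curves}\label{cycles}

In this section we develop the second obstruction, and prove Theorems \ref{thm-nine} and \ref{thm-three}.

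\subsection{Cycles of lines and conics}
Let $r=3$, and let the $\vv_i$ be non-sparse flags with distinct centers.

\begin{lemma}\label{lem-cycle}
Let $Z=Z_1\cup\cdots\cup Z_k$ be a union of smooth plane curves of degrees $e_j$. Suppose that each $p_i$ lies on exactly one $Z_j$, and that each $Z_j$ contains some $p_i$. Put $\gamma_j=\sum_i u_i\vv_i(Z_j)^2$, where $\vv_i(Z_j)$ is the value of an equation of $Z_j$. If $\sum_je_j^2/\gamma_j\leq1$ and $\RR$ is finitely generated, then there is a form of positive degree whose only zeros on $Z$ are among the $p_i$.
\end{lemma}

\begin{proof}
Let $\widetilde Z_j\subset X$ be the strict transform, and put $\Gamma_j=e_jH-\widetilde Z_j$. By \eqref{eq-intersection}, the $\Gamma_j$ are orthogonal to each other and to $H$, and $\Gamma_j^2=-\gamma_j$. Consider
\[D=H-\sum_j\frac{e_j}{\gamma_j}\Gamma_j=\Big(1-\sum_j\frac{e_j^2}{\gamma_j}\Big)H+\sum_j\frac{e_j}{\gamma_j}\widetilde Z_j.\]
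The first expression gives $D\cdot\widetilde Z_j=0$ and $D\cdot H=1$. The second then shows that $D$ is nef, and hence semiample. A general member of a base point free multiple of $D$ is disjoint from every $\widetilde Z_j$. Its image in the plane gives the required form.
\end{proof}

\begin{proposition}\label{prop-cycles}
The multi-Rees algebra of very general non-sparse flags in rank three is not finitely generated if, after renumbering, one of the following holds:
\begin{enumerate}
\item[(a)] $u_1+u_2+u_3\leq1$;
\item[(b)] $u_1+u_2+1/(u_3+u_4)\leq1$;
\item[(c)] $u_1+4/(u_2+\cdots+u_6)\leq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem-fg}(1) we may discard the flags which do not appear. In case (a), let $Z=\ell_1\cup\ell_2\cup\ell_3$. In case (b), let $Z$ be the union of $\ell_1$, $\ell_2$ and the line through $p_3$ and $p_4$. In case (c), let $Z$ be the union of $\ell_1$ and the conic through $p_2,\ldots,p_6$. Each flag whose line is used has $u_i<1$, so this line is defined. A component $\ell_i$ has $\gamma=t_i$. The remaining component in (b) and (c) has value $1$ at each of its marked points, so there $\gamma$ is the sum of the corresponding $u_i$. Thus in each case the inequality is that of Lemma \ref{lem-cycle}.

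It remains to show that a form $f$ as in that lemma does not exist for very general flags. Fix its degree $d$ and its orders along $Z$ at the points $p_i$, $i\neq1$. The configurations admitting such an $f$ form a constructible set. Now move $p_1$ along $\ell_1$, keeping everything else fixed. The curve $Z$ does not change. Choose a coordinate $\vartheta$ on $\ell_1$ in which the two nodes of $Z$ on $\ell_1$ are $0$ and $\infty$.

Suppose that $f$ and $f'$ are such forms for the positions $\vartheta_1$ and $\vartheta_1'$ of $p_1$. The function $f/f'$ has no zeros or poles on the union of the other components of $Z$. This union is connected, so $f/f'$ is constant on it. On $\ell_1$ the function is a constant multiple of $\big((\vartheta-\vartheta_1)/(\vartheta-\vartheta_1')\big)^d$. Comparing its values at $0$ and $\infty$ gives $(\vartheta_1/\vartheta_1')^d=1$. So only finitely many positions of $p_1$ occur, and the constructible set is not dense. There are countably many choices for the degree and the orders, and the proposition follows.
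\end{proof}

\subsection{Nine filtrations: proof of Theorem \ref{thm-nine}}

\begin{proof}[Proof of Theorem \ref{thm-nine}]
By Lemma \ref{lem-fg}(1), it suffices to find a subset of the nine flags whose multi-Rees algebra is not finitely generated. Order the ratios as $t_1\geq\cdots\geq t_9\geq1$, and write $c_i=c(t_i)$. If $t_3\geq3$, then Proposition \ref{prop-cycles}(a) applies. So assume that $t_3<3$. For $i\geq3$ we then have
\begin{equation}\label{eq-small}
c_i\geq1,\qquad\text{and}\qquad t_i=c_i\ \text{ whenever }\ c_i<4/3.
\end{equation}

\emph{Case 1: $t_1<3$.} Here $\sum c_i\geq9$, with equality only if every $t_i$ equals $1$. If the inequality is strict, then Proposition \ref{prop-plane} applies with $u_0=0$. Otherwise $X$ is the blow-up of nine very general points. It has infinitely many $(-1)$-curves \cite{Nagata}, so it is not a Mori dream space.

\emph{Case 2: $t_1\geq3$ and $t_2\leq4$.} If $\sum_{i\geq2}c_i>9(1-u_1)$, then Proposition \ref{prop-plane} applies with $\vv_1$ as the added flag. Otherwise, since $c_2\geq1$,
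\[\sum_{i=3}^9(c_i-1)\leq1-9u_1.\]
Let $I$ index the five smallest of these seven terms. Each of them is at most one third of the sum, so $t_i=c_i$ for $i\in I$ by \eqref{eq-small}. Hence $\sum_It_i\leq5+\frac57(1-9u_1)$. The Cauchy--Schwarz inequality gives $\sum_Iu_i\geq25/\sum_It_i$, and therefore
\[u_1+\frac4{\sum_Iu_i}\leq u_1+\frac{32-36u_1}{35}<1.\]
So Proposition \ref{prop-cycles}(c) applies.

\emph{Case 3: $t_2>4$.} If $\sum_{i\geq3}c_i>9(1-u_2)$, then we discard $\vv_1$ and apply Proposition \ref{prop-plane} with $\vv_2$ as the added flag. Otherwise $\sum_{i\geq3}(c_i-1)<2$. Let $j$ and $k$ index the two smallest of these seven terms. Each is at most one sixth of the sum, so $t_j=c_j$ and $t_k=c_k$ by \eqref{eq-small}. Hence $t_j+t_k\leq\frac{18}7(1-u_2)$. Since $u_1\leq u_2<1/4$, we obtain
\[u_1+u_2+\frac1{u_j+u_k}\leq2u_2+\frac{t_j+t_k}4\leq\frac{9+19u_2}{14}<1.\]
So Proposition \ref{prop-cycles}(b) applies.
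\end{proof}

\subsection{Three filtrations: proof of Theorem \ref{thm-three}}
In higher rank we use the triangle spanned by the three centers. Forms in three variables will approximate a certain degree of $\RR$, and restriction to the triangle will show that this degree is not attained.

\begin{proof}[Proof of Theorem \ref{thm-three}]
By Lemma \ref{lem-fg}(1) we may assume that there are only three flags. Suppose that $\RR$ is finitely generated. Choose vectors representing the $p_i$. Since $\tau\neq-1$, the matrix $(y_i(p_j))$ is invertible. So the span $E'$ of $y_1,y_2,y_3$ has a basis $x_1,x_2,x_3$ with $x_i(p_j)=\delta_{ij}$.

Let $\vv_i'$ be the weighted flag on $E'$ with center $p_i$, line $\{y_i=0\}$ and weight $(\lambda^{(i)}_1,\lambda^{(i)}_{r-1},0)$. Every linear form vanishing at $p_i$ has $\vv_i$-value at least $\lambda^{(i)}_{r-1}$. Hence $\vv_i\geq\vv_i'$ on $\Sym(E')$.

Let $X'$ be the weighted blow-up of $\PP(E')$ at the $\vv_i'$, normalized as in \eqref{eq-intersection}. The ratios $t_i=\lambda^{(i)}_1/\lambda^{(i)}_{r-1}$ satisfy $\sum t_i\leq4$ and $1<t_i<2$. For $\{i,j,k\}=\{1,2,3\}$, the strict transform of $\{x_k=0\}$ is $L_k=H-F_i-F_j$. The class
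\[D=2H-\sum_it_iF_i=\Big(2-\frac{t_1+t_2+t_3}2\Big)H+\sum_k\frac{t_i+t_j-t_k}2L_k\]
satisfies $D\cdot L_k=0$, and the coefficients on the right are nonnegative. So $D$ is nef, and is a limit of ample rational classes. A multiple of each such class has a section which does not vanish identically on any $L_k$.

Let $\Lambda_k\subset\PP(E)$ be the line through $p_i$ and $p_j$. These sections, regarded as elements of $\Sym(E)$, do not vanish identically on $\Lambda_k$. It follows that the degree $(2;\lambda^{(1)}_1,\lambda^{(2)}_1,\lambda^{(3)}_1)$ lies in the closed cone spanned by $S_{\Lambda_k}$, for each $k$. By Lemma \ref{lem-fg}(2), some multiple of it lies in all three semigroups. A general element of that degree is a form $f$ of degree $2\nu>0$, with $\vv_i(f)\geq\nu\lambda^{(i)}_1$, which is nonzero on each $\Lambda_k$.

Since $\lambda^{(i)}_1>\lambda^{(i)}_2$, the only monomial in adapted local coordinates at $p_i$ which has degree at most $\nu$ and weight at least $\nu\lambda^{(i)}_1$ is $y_i^\nu$. So there are constants $a_i$ with
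\[f(p_i+v)=a_iy_i(v)^\nu+O(|v|^{\nu+1}).\]
The binary form $f(zp_i+wp_j)$ has degree $2\nu$ and vanishes to order at least $\nu$ at both points. It is therefore a nonzero multiple of $z^\nu w^\nu$. Computing its coefficient at each point gives $a_iy_i(p_j)^\nu=a_jy_j(p_i)^\nu\neq0$. Multiplying these equations around the triangle gives $\tau^\nu=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-rare}]
There are finitely many weights with $\lambda_1\leq w$, so (1) follows from Theorem \ref{thm-Nagata} and the pigeonhole principle.

For (2), let $G$ be the set of weights with $\lambda_1>\lambda_2$ and $3\lambda_1\leq4\lambda_{r-1}$, together with $(1,\ldots,1,0)$. The proportion of $G$ among the weights with $\lambda_1\leq w$ is positive for every $w\geq1$. It has a positive limit as $w\to\infty$, because $G$ contains the lattice points of a nonempty open cone. So it is bounded below by some $p\in(0,1)$ depending only on $r$. By Theorems \ref{thm-Nagata} and \ref{thm-three}, if the very general bundle is a Mori dream bundle, then at most $N=3^{r-1}+2$ of its weights lie in $G$. The proportion of such assignments is at most $\sum_{k\leq N}\binom nk(1-p)^{n-k}$, which gives the bound.
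\end{proof}

\section{Mori dream bundles and examples}\label{examples}

In this section we show that the obstruction of Section \ref{cycles} is the only one when the weights are steep, and we give examples.

\subsection{Steep weights: proof of Theorem \ref{thm-torsion}}

\begin{proof}[Proof of Theorem \ref{thm-torsion}]
Choose linear forms $z_i$ with $p_i=\{y_i=z_i=0\}$. Let $q_{ij}=\ell_i\cap\ell_j$ and $\rho_{ij}=z_i(q_{ij})/z_j(q_{ij})$. In the coordinates $y_1,y_2,y_3$ we may take $z_1=y_3(p_1)y_2-y_2(p_1)y_3$ and its cyclic permutations, which gives
\begin{equation}\label{eq-Carnot}
\rho_{12}\rho_{23}\rho_{31}=-1/\tau.
\end{equation}
The left side does not depend on the choice of the $z_i$, and the same formula holds for any three flags.

Suppose that $\RR$ is finitely generated. Since $u_1+u_2+u_3\leq3/4$, Lemmas \ref{lem-fg}(1) and \ref{lem-cycle} give a form of some degree $d>0$ which restricts to $a_iz_i^d$ on $\ell_i$, with $a_i\neq0$, for $i=1,2,3$. Evaluating at the $q_{ij}$ gives $\rho_{ij}^d=a_j/a_i$. So $\tau$ is a root of unity by \eqref{eq-Carnot}, and the same holds for every triple.

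Conversely, suppose that all triple ratios are roots of unity. Let $\widetilde\ell_i=H-t_iF_i$ be the strict transform of $\ell_i$. A nef class $dH-\sum\mu_iF_i$ is nonnegative on $F_i$ and on $\widetilde\ell_i$, so $0\leq\mu_i\leq d$. It is therefore a nonnegative combination of the classes
\[D_I=H-\sum_{i\in I}F_i=\Big(1-\sum_{i\in I}u_i\Big)H+\sum_{i\in I}u_i\widetilde\ell_i,\qquad I\subset\{1,\ldots,n\}.\]
It suffices to show that each $D_I$ is semiample, and we may assume that $k=|I|\geq1$. Since $\sum u_i\leq1$, the stable base locus of $D_I$ lies in $\bigcup_{i\in I}\widetilde\ell_i$. Moreover $D_I\cdot\widetilde\ell_i=0$ for $i\in I$. So it is enough to find a section of a Cartier multiple $dD_I$ which does not vanish identically on any of these curves.

Choose $d>0$ even and divisible enough that $dD_I$ is Cartier and all triple ratios are $d$-th roots of unity. By \eqref{eq-Carnot} there are $a_i\neq0$ with $\rho_{ij}^d=a_j/a_i$. The sections $a_iz_i^d$ then glue on the nodal curve $\bigcup_{i\in I}\ell_i$. They lift to a form $f$ of degree $d$, because line bundles on $\PP^2$ have no first cohomology.

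Expand $f$ at $p_i$ in affine coordinates $(y_i,z_i)$. The condition $\vv_i(f)\geq d$ says that the coefficient of $y_i^j$ is divisible by $z_i^{\lceil d-jt_i\rceil}$ whenever $jt_i<d$. This holds for $j=0$. Let $j\geq1$, and suppose that it holds for all smaller exponents and all $i\in I$. Put $P=\prod_{i\in I}y_i$, and add to $f$ a form
\[P^j\sum_{i\in I,\ jt_i<d}(P/y_i)\,g_i,\qquad\deg g_i=d-jk-k+1.\]
At $p_i$ this does not change the coefficients of lower powers of $y_i$. If $jt_i<d$, it changes the coefficient of $y_i^j$ by a unit times $g_i|_{\ell_i}$. We have $j(2n-2-k)\geq k-2$, and hence
\[\deg g_i+1\geq d-j(2n-2)\geq\lceil d-jt_i\rceil.\]
So $g_i|_{\ell_i}$ can be prescribed modulo $z_i^{\lceil d-jt_i\rceil}$, and we can arrange the condition for the exponent $j$ at every $p_i$, $i\in I$. After finitely many steps we obtain a section of $dD_I$ whose restriction to $\ell_i$ is still $a_iz_i^d$.
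\end{proof}

\subsection{Examples}

\begin{example}[Flags tangent to a conic]\label{ex-conic}
Let $p_1,\ldots,p_n$ be distinct points of a smooth conic, and let $\ell_i$ be the tangent line at $p_i$. These flags are transverse. If $Q$ is the symmetric bilinear form of the conic, then $y_i(p_j)=Q(p_i,p_j)$, so every triple ratio equals $1$. For any ratios $t_i\geq2n-2$ we obtain a Mori dream bundle on any smooth projective toric surface with $n$ rays. The very general bundle with the same weights is not a Mori dream bundle.
\end{example}

\begin{example}[Bundles on the plane]
Take $n=3$ and $t_i\geq4$. Transverse triples of flags are classified by $\tau\in\C^*$. By Theorem \ref{thm-torsion}, the Mori dream bundles in the resulting family on $\PP^2$ are exactly those for which $\tau$ is a root of unity.
\end{example}

\begin{example}[Perturbing a split bundle]
Let $E$ have basis $x_1,x_2,x_3$, and put $y_1=x_2+x_3$, $y_2=x_1+x_3$ and $y_3=2x_1+x_2$. Following \cite{KM}, we describe a bundle on $\PP^2$ by its diagram, the matrix of values of its three valuations on $x_1,x_2,x_3,y_1,y_2,y_3$:
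\[D_k=\begin{bmatrix}0&k&k&k+1&0&0\\k&0&k&0&k+1&0\\k&k&0&0&0&k+1\end{bmatrix}.\]
The triple ratio is $2$. By Theorem \ref{thm-three}, this is not a Mori dream bundle for any $k\geq3$, although $D_k/k$ converges to the diagram of a direct sum of line bundles.
\end{example}

\section{Proofs for Section \ref{degenerations}}\label{proofs}

In this section we prove Proposition \ref{prop-charts}, following the method of \cite{O2}, \cite{O3} and \cite{Ito}. We use the following observation three times. If $j_1,\ldots,j_N$ are distinct integers, then the matrix $\big(\binom{j_k}{l}\big)$, with $1\leq k\leq N$ and $0\leq l<N$, is invertible by Vandermonde's formula. So the span of the $(1+sy)^{j_k}$ has a basis which converges to $1,y,\ldots,y^{N-1}$ as $s\to0$.

\subsection*{Proof of Proposition \ref{prop-charts}}
For $\sigma=0$ all five spaces are $\C$, so let $\sigma>0$. Put $M=\min\{A/3,B/2\}$ and $L=\max\{2A,3B\}$. Then $LM=AB$, $L\geq6M$ and $W>L$. Write $W=qM+b$ with $q\in\Z$ and $0<b\leq M$, and put $a=L-b$. Then $a\geq5b$ and $qM>a$.

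\emph{The first limit.} Order the monomials $\xi^i\eta^j$ by the weight $i/a+j/b$, and break ties by declaring the one with smaller $j$ to be smaller. Each $V^0_\sigma$ has a basis whose expansions at the node have distinct least monomials. Choose positive integers $\alpha,\beta$ with $\beta/\alpha$ slightly larger than $a/b$. Then the least monomial of each of these finitely many basis elements is its unique term of least $(\alpha,\beta)$-weight. So the limit $V^1_\sigma$ is spanned by the $x^iy^j$ for which $\xi^i\eta^j$ is the least monomial of an element of $V^0_\sigma$.

We bound these exponents. Write a nonzero $f\in V^0_\sigma$ as $(y^2-x^2-x^3)^\nu g$, with $g$ prime to the cubic. Give $x$ degree $1/A$ and $y$ degree $1/B$. The cubic has degree $1/M$, so $g$ has degree at most $\sigma'=\sigma-\nu/M$. Substituting the parametrization $x=\vartheta^2-1$, $y=\vartheta^3-\vartheta$ into $g$ gives a nonzero polynomial of degree at most $L\sigma'$. Hence the orders $I$ and $J$ of $g$ along the branches $\{\eta=0\}$ and $\{\xi=0\}$ satisfy $I+J\leq L\sigma'$.

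Let $\xi^i\eta^j$ be the least monomial of $g$, and let $\omega=i/a+j/b$. Since $\xi^I$ and $\eta^J$ occur in $g$, we have $I\geq a\omega$ and $J\geq b\omega$. Thus $\omega\leq\sigma'$. If equality holds, then $\xi^I$ has weight $\omega$, and the tie-breaking rule forces $j=0$.

The least monomial of $f$ is $\xi^{\nu+i}\eta^{\nu+j}$. Let $k=i-j$ be the difference of its exponents, and let $l=\nu+\min\{i,j\}$ be their minimum. Since $1/M\leq1/b$, we have
\[\frac lM+\frac ka\leq\frac\nu M+\omega\leq\sigma\quad\text{if }k\geq0,\qquad\frac lM-\frac kb\leq\frac\nu M+\omega<\sigma\quad\text{if }k<0.\]
So $(k,l)$ lies in the set
\[T=\Big\{(k,l)\ \Big|\ l\geq0,\ \frac lM+\frac ka\leq\sigma,\ \frac lM-\frac kb<\sigma\Big\}\cup\{(0,\sigma M)\}.\]

\emph{The second limit.} We have $\phi_{2,s}^*(x^iy^j)=x^{i-j}(1+sy)^j$. So $V^2_\sigma$ is spanned by the $x^ky^l$ with $0\leq l<N_k$, where $N_k$ counts the monomials of $V^1_\sigma$ with exponent difference $k$. These monomials give distinct points of $T$ with first coordinate $k$. Since $T$ is stable under decreasing $l$ toward $0$, all exponents of $V^2_\sigma$ lie in $T$.

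\emph{The third limit.} We have $\phi_{3,s}^*(x^ky^l)=x^{k+ql}(1+sy)^l$. Apart from $(0,\sigma M)$, the points of $T$ with $k+ql=e$ are given by
\[\max\Big\{0,\frac{M(e-\sigma a)}{qM-a}\Big\}\leq l<\frac{M(e+\sigma b)}W.\]
Let $\psi(e)$ be the length of this half-open interval. The function $\psi$ is zero outside $(-\sigma b,\sigma qM)$, an interval of length $\sigma W$. On this interval it is linear on each side of its maximum $\psi(\sigma a)=\sigma ML/W=\sigma h$. A half-open interval of length $\psi$ contains at most $\lceil\psi\rceil$ integers. Hence $V^3_\sigma$ is spanned by monomials $x^ey^j$ for which either $0\leq j<\psi(e)$ or $(e,j)=(\sigma qM,0)$.

\emph{The fourth limit.} Only exponents $j<\sigma h$ occur in $V^3_\sigma$. For each such $j$, the exponents $e$ lie in a half-open interval of length $W(\sigma-j/h)$. We have $\phi_{4,s}^*(x^ey^j)=(1+sx)^ey^j$. So $V^4_\sigma$ is spanned by monomials $x^iy^j$ with $0\leq i<W(\sigma-j/h)$. That is, $V^4_\sigma\subset\Pol^\circ(\sigma W,\sigma h)$. \qed

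\end{document}
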